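\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmFM}{Theorem FM}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\co}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mov}{Mov}

\begin{document}

\title[The $M$-triangle by differentiation]
{The $M$-triangle of generalised non-crossing partitions by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E16; Secondary 05A15, 06A07, 20F55}
\keywords{Root systems, generalised non-crossing partitions, $M$-triangle,
generalised cluster complex, $F$-triangle}

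\begin{abstract}
The $F=M$ Theorem relates the M\"obius function of Armstrong's poset of
$m$-divisible non-crossing partitions to the face numbers of the generalised
cluster complex of Fomin and Reading. We give a short proof, valid for all
finite root systems at once. It rests on one differential identity for
minimal factorisations of a Coxeter element, which is obtained by counting
the sign changes in a sequence of roots. The same identity yields, by hand,
the $M$-triangles of types $E_7$ and $E_8$, which Krattenthaler had found by
computer. His reciprocity relation for the $M$-triangle follows in one line.
\end{abstract}

\maketitle

\section{Introduction}

Two families of objects of Fu\ss--Catalan type are attached to a finite root
system $\Phi$ and a positive integer $m$. One is Armstrong's poset
$NC^m(\Phi)$ of $m$-divisible non-crossing partitions \cite{Arm}, which in
type $A_n$ goes back to Edelman \cite{Ede}. The other is the generalised
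cluster complex $\Delta^m(\Phi)$ of Fomin and Reading \cite{FR}. Chapoton
\cite{Cha} (for $m=1$) and Armstrong (for all $m$) conjectured that a change
of variables turns the ``$M$-triangle'' of the poset, which records its
M\"obius function, into the ``$F$-triangle'' of the complex, which records
its faces.

Athanasiadis \cite{Ath} settled the case $m=1$. For general $m$,
Krattenthaler \cite{KrF,KrM} verified the conjecture in all types except
$D_n$, and that type was added in \cite{KM}. The hardest cases, $E_7$ and
$E_8$, are the subject of \cite{KrM}. They required several hundred linear
equations for ``decomposition numbers,'' arithmetic arguments, and a twelve
day computer run. The first uniform proof is due to Tzanaki \cite{Tza}. She
extends the description of faces by Brady and Watt \cite{BW}, matches facets
with falling chains for an EL-labelling derived from \cite{ABW}, and then
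generalises the argument of \cite{Ath}. Later, Biane and Josuat-Verg\`es
\cite{BJ} revisited the case $m=1$ by means of two new partial orders, and
Douvropoulos and Josuat-Verg\`es \cite{DJ1} gave bijections between faces
and chains of non-crossing partitions for all $m$.

The purpose of this paper is to show that one does not have to match faces
with chains at all. The $F$-triangle is determined by two recurrences, which
come from the links of vertices. We show that the transformed $M$-triangle
satisfies them as well, both being special cases of a single identity
(Proposition~\ref{prop:D}). No shellability, lattice property, $h$-vector,
Fu\ss--Catalan formula or case distinction by type enters. Besides the
definitions, the proof of the $F=M$ Theorem uses only textbook facts on root
systems and Carter's description of absolute length.

Several ingredients are borrowed. The recurrences for the $F$-triangle are
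from \cite{Cha,FR,KrF}, and Thiel \cite{Thi} used differentiation in a
similar way for the $H$-triangle. Lemmas~\ref{lem:cox}, \ref{lem:para} and
\ref{lem:link} are known; we include their proofs so that nothing is hidden.
For two factors, the sign argument in the proof of Proposition~\ref{prop:D}
amounts to the compatibility between Kreweras complement and Bruhat order
found in \cite[Sec.~3]{BJ}. Related recursions for chains occur in
\cite{ReC,DJ2}. What appears to be new is Proposition~\ref{prop:D} itself,
together with the observation that it implies the $F=M$ Theorem and
determines the $M$-triangle.

The paper is organised as follows. Section~2 fixes notation. In Section~3 we
express the $M$-triangle as a coefficient in a product, and in Section~4 we
differentiate such products. The $F=M$ Theorem is stated and proved in
Section~5. Section~6 contains the $M$-triangles of types $E_7$ and $E_8$,
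and Section~7 the reciprocity relation. An Appendix proves the one fact on
links in $\Delta^m(\Phi)$ that we use.

\section{Generalised non-crossing partitions}

Let $\Phi$ be a finite root system of rank $n$, not necessarily irreducible
or crystallographic, spanning a Euclidean space $V$ (see \cite{Hum} for
terminology). Roots have length $1$. We write $\Phi^+$ for the positive
roots, $\al_1,\dots,\al_n$ for the simple roots, $t_\al$ for the reflection
along $\al$, and $s_i=t_{\al_i}$. The reflection group is $W=W(\Phi)$, its
identity is $\ep$, and $c=s_1s_2\cdots s_n$. A different numbering of the
simple roots leads to a conjugate element $c$ \cite[Sec.~3.16]{Hum}.

The \emph{absolute length} $\ell(w)$ is the least number of reflections with
product $w$. A factorisation $w=w_1\cdots w_k$ is \emph{minimal} if
$\ell(w)=\ell(w_1)+\dots+\ell(w_k)$, and $u\le w$ means that
$w=u(u^{-1}w)$ is minimal. Since $\ell$ is invariant under conjugation, the
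move $uv=v(v^{-1}uv)$ preserves minimality. So any factor of a minimal
factorisation can be moved to the front.

Let $\Mov(w)$ be the image of $1-w$. We use the following standard facts
(see \cite[Lemmas~2 and~3]{Car}, \cite[Lemma~1.2.1]{Bes},
\cite[Sec.~2.4]{Arm}): we have $\ell(w)=\dim\Mov(w)$; we have $t_\al\le w$
if and only if $\al\in\Mov(w)$; and a product of reflections is minimal if
and only if their roots are linearly independent. Consequently
\[
\Phi_w=\Phi\cap\Mov(w)
\]
is a root system of rank $\ell(w)$, and the minimal factorisations of $w$ in
$W$ are the same as those in $W(\Phi_w)$. We equip $\Phi_w$ with the
positive system $\Phi_w^+=\Phi_w\cap\Phi^+$. Note that $\Mov(c)=V$, so that
$c$ fixes no non-zero vector and every reflection is $\le c$.

The poset $NC^m(\Phi)$ consists of the tuples $(w_0;w_1,\dots,w_m)$ for
which $c=w_0w_1\cdots w_m$ is a minimal factorisation. One puts
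$(u_0;u_1,\dots,u_m)\le(w_0;w_1,\dots,w_m)$ if $w_i\le u_i$ for
$i=1,\dots,m$, and the rank of $(w_0;w_1,\dots,w_m)$ is $\ell(w_0)$. With
$\mu$ denoting the M\"obius function, the \emph{$M$-triangle} is
\[
M^m_\Phi(x,y)=\sum_{u,w\in NC^m(\Phi)}\mu(u,w)\,x^{\rk u}y^{\rk w}.
\]

\section{How to write the $M$-triangle as a product}

We work in the graded version of the group algebra of $W$, with polynomial
coefficients. It has basis $W$, and the product of two basis elements $u,v$
is $uv$ if $\ell(uv)=\ell(u)+\ell(v)$, and $0$ otherwise. This product is
associative, and by the move of Section~2 every element that is invariant
under conjugation by $W$ is central. Write $\co wX$ for the coefficient of
$w$ in $X$, and put
\[
Z(a)=\sum_{w\in W}a^{\ell(w)}\,w .
\]
This element is central, and $Z(0)=\ep$. For every integer $e$ we have
$Z(a)^e=\sum_{d=0}^n\binom ed(Z(a)-\ep)^d$. Hence
$\co w\,Z(a_1)^{e_1}\cdots Z(a_k)^{e_k}$ is a polynomial in the $a_j$'s and
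$e_j$'s, and it is homogeneous of degree $\ell(w)$ in the $a_j$'s. It is
unchanged if $w$ is replaced by a conjugate, or $W$ by $W(\Phi_w)$.

\begin{proposition}\label{prop:M}
For every finite root system $\Phi$,
\begin{equation}\label{eq:M}
M^m_\Phi(x,y)=\co c\,Z(xy)\,Z(1)^m\,Z(y)^{-m}.
\end{equation}
\end{proposition}

\begin{proof}
By the definition of the M\"obius function of $(W,\le)$, we have
$Z(y)^{-1}=\sum_z\mu(\ep,z)\,y^{\ell(z)}z$.

Let $u=(u_0;u_1,\dots,u_m)\in NC^m(\Phi)$, and choose any minimal
factorisations $u_i=w_iz_i$, $i=1,\dots,m$. Moving the $z_i$'s to the front,
we see that $w_1,\dots,w_m$ extend to a unique element
$w=(w_0;w_1,\dots,w_m)$ of $NC^m(\Phi)$, of rank
$\ell(u_0)+\sum_i\ell(z_i)$. Thus the pairs $u\le w$ correspond to the
minimal factorisations $c=u_0w_1z_1\cdots w_mz_m$. The interval $[u,w]$ is
dual to the product of the intervals $[w_i,u_i]\cong[\ep,z_i]$. So the pair
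contributes $(xy)^{\ell(u_0)}\prod_i\mu(\ep,z_i)y^{\ell(z_i)}$ to the
$M$-triangle, and the sum of all contributions is
$\co c\,Z(xy)\big(Z(1)Z(y)^{-1}\big)^m$.
\end{proof}

\section{How to differentiate the product}

By an \emph{inversion} of $w$ we mean a root $\al\in\Phi_w^+$ such that
$w^{-1}\al$ is negative. (Only roots of $\Phi_w$ are admitted.) Put
\[
\be_i=s_1\cdots s_{i-1}\al_i,\qquad
c_i=s_1\cdots s_{i-1}s_{i+1}\cdots s_n,
\]
and let $\Phi^{(i)}=\Phi_{c_i}$ be the subsystem spanned by the $\al_j$ with
$j\ne i$.

\begin{lemma}\label{lem:cox}
{\rm(1)} The inversions of $c$ are $\be_1,\dots,\be_n$, and
$t_{\be_i}c=c_i$.

{\rm(2)} If $\be$ is an inversion of $c$ and $u\le t_\be c$, then
$u^{-1}\be$ is positive.

{\rm(3)} For every $\al\in\Phi^+$, the sequence
$\al,c^{-1}\al,c^{-2}\al,\dots$ reaches an inversion of $c$ while it is
still positive. If $\be_{\iota(\al)}$ is the first such inversion, then
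$t_\al c$ is conjugate to $c_{\iota(\al)}$.
\end{lemma}

\begin{proof}
(1) is the usual description of the inversions of a reduced word. In (2),
let $\be=\be_i$. Then $u$ lies in $W(\Phi^{(i)})$, so it does not alter the
coefficient of $\al_i$ in $\be_i$, which is $1$. For (3), the sum of a
$c$-orbit is fixed by $c$, hence zero, so the sequence contains a negative
root. The term before the first negative one is an inversion, say
$c^{-k}\al=\be_i$, and then $t_\al c=c^kc_ic^{-k}$.
\end{proof}

The next lemma sharpens \cite[Lemma~1.4.3]{Bes}. It follows from \cite{BW}
or \cite{ReS}; see \cite[Prop.~3.1]{BJ}, where the flips used below also
appear.

\begin{lemma}\label{lem:para}
Every $w\le c$ is the product, in some order, of the simple reflections of
$\Phi_w^+$. In particular, $w$ has exactly $\ell(w)$ inversions, and
Lemma~{\rm\ref{lem:cox}(2)} holds with $w$ in place of $c$.
\end{lemma}

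\begin{proof}
Descending from $c$ one reflection at a time, we may assume that $w=tc$ for
a reflection $t$. Say that a positive system of $\Phi_w$ \emph{fits} $w$ if
its simple roots can be ordered as $(\ga_1,\dots,\ga_k)$ with
$w=t_{\ga_1}\cdots t_{\ga_k}$. In that case the \emph{flip}
$(t_{\ga_1}\ga_2,\dots,t_{\ga_1}\ga_k,-\ga_1)$ is another such ordered
simple system, and its positive system arises by replacing $\ga_1$ with
$-\ga_1$.

Flip $(\al_1,\dots,\al_n)$ repeatedly. We obtain positive systems
$P_0=\Phi^+,P_1,P_2,\dots$ which fit $c$. Since $n$ flips amount to applying
$c$, this sequence is periodic, and the first simple roots run through all
roots $c^k\be_i$. By Lemma~\ref{lem:cox}(3), $t$ is the first simple
reflection of some $P_j$. Then $w$ is the product of the other simple
reflections of $P_j$, so $P_j\cap\Phi_w$ fits $w$. By periodicity, it
remains to show that, whenever $P_j\cap\Phi_w$ fits $w$, so does
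$P_{j+1}\cap\Phi_w$.

Let $\ga$ be the first simple root of $P_j$. If $\ga\notin\Phi_w$, the two
sets are equal. Otherwise $t_\ga\le w\le c$, whence $t_\ga w\le t_\ga c$.
Lemma~\ref{lem:cox}(2), applied to $P_j$, gives
$-w^{-1}\ga=(t_\ga w)^{-1}\ga\in P_j$. As $\ga$ is also simple in
$P_j\cap\Phi_w$, the exchange condition allows us to delete one letter from
the given word for $w$ and to put $t_\ga$ in front. A minimal product has no
repeated letter, so the deleted letter was $t_\ga$. Flipping the new word
shows that $P_{j+1}\cap\Phi_w$ fits $w$.
\end{proof}

We come to the central identity.

\begin{proposition}\label{prop:D}
Let $e_1,\dots,e_k$ be integers with sum $e$, and let
$X=Z(a_1)^{e_1}\cdots Z(a_k)^{e_k}$. Then
\begin{equation}\label{eq:D}
\Big(\frac{\partial}{\partial a_1}+\dots+\frac{\partial}{\partial a_k}\Big)
\co cX=\sum_{i=1}^n\co{c_i}X+(e-1)\sum_{\al\in\Phi^+}\co{t_\al c}X .
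\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat $e_1=\dots=e_k=1$, so that $e=k$. Indeed, arbitrary
positive exponents then follow by equating variables, and both sides are
polynomials in the exponents.

Now $\co cX$ is the sum of $\prod_ja_j^{\ell(v_j)}$ over all minimal
factorisations $c=v_1\cdots v_k$. By Lemma~\ref{lem:para}, applying
$\partial/\partial a_j$ amounts to marking an inversion of $v_j$ and
lowering the exponent of $a_j$ by one. Let $t'$ be the reflection along the
marked root. Write $v_j=t'w_j$, put $w_i=v_i$ for $i\ne j$, and move $t'$ to
the front. The result is a minimal factorisation
\begin{equation}\label{eq:tw}
c=t\,w_1\cdots w_k,\qquad t\text{ a reflection},
\end{equation}
and the monomial that we have to count is $\prod_ia_i^{\ell(w_i)}$.

Conversely, fix a factorisation \eqref{eq:tw}. For each $j$ it arises in at
most one way, and we ask for which $j$ it does arise. Let $\ga_0$ be the
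positive root of $t$, and let $\ga_j=w_j^{-1}\ga_{j-1}$ for $j=1,\dots,k$.
Moving $t$ back to position $j$ gives $t'=t_{\ga_{j-1}}$ and $v_j=t'w_j$, so
that $v_j^{-1}\ga_{j-1}=-\ga_j$. Hence $t'$ belongs to an inversion of $v_j$
\emph{if and only if $\ga_{j-1}$ and $\ga_j$ have the same sign.}

The sequence $\ga_0,\ga_1,\dots,\ga_k$ changes sign at most once. To see
this, suppose that $\ga_j$ is positive, and let $v=tw_1\cdots w_j\le c$.
Since $v^{-1}\ga_0=-\ga_j$, the root $\ga_0$ is an inversion of $v$. For
$i\le j$ we have $w_1\cdots w_i\le tv$, so
$\ga_i=(w_1\cdots w_i)^{-1}\ga_0$ is positive by Lemma~\ref{lem:para}.

Therefore \eqref{eq:tw} is counted $k-1$ times if $\ga_k$ is negative, and
$k$ times if $\ga_k$ is positive. As $\ga_k=-c^{-1}\ga_0$, the second case
occurs exactly when $\ga_0$ is an inversion of $c$, that is, when $tc$ is
one of $c_1,\dots,c_n$. Summation over all factorisations \eqref{eq:tw}
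gives \eqref{eq:D}.
\end{proof}

\section{The $F=M$ Theorem}

We recall the definition of $\Delta^m(\Phi)$ from \cite[Secs.~2 and~3]{FR}.
Number the simple roots so that, for some $r$, each of the sets
$\{\al_1,\dots,\al_r\}$ and $\{\al_{r+1},\dots,\al_n\}$ consists of mutually
orthogonal roots. The rotation $R=\tau_-\tau_+$ of \cite{FR} permutes the
positive and the negative simple roots. In our notation it reads
\[
R(\be_i)=-\al_i,\qquad R(-\al_i)=-c^{-1}\be_i,\qquad
R(\al)=c^{-1}\al\quad\text{for all other }\al\in\Phi^+ .
\]
The vertices of $\Delta^m(\Phi)$ are the roots $-\al_i$ and the coloured
positive roots $\al^k$, where $\al\in\Phi^+$ and $1\le k\le m$. The
permutation $R_m$ of the vertices sends $\al^k$ to $\al^{k+1}$ if $k<m$. To
$\al^m$ and to $-\al_i$ it applies $R$, a positive image receiving colour
$1$. \emph{Compatibility} is the unique symmetric relation on the vertices
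such that
\begin{enumerate}
\item[(i)] it is invariant under $R_m$;
\item[(ii)] $-\al_i$ is compatible with a vertex if and only if $\al_i$ does
not occur in the expansion of the root of that vertex into simple roots
\end{enumerate}
(see \cite[Theorem~3.4]{FR}; for reducible $\Phi$, vertices from different
components are compatible). The faces of $\Delta^m(\Phi)$ are the sets of
pairwise compatible vertices. The \emph{$F$-triangle} $F^m_\Phi(x,y)$ is the
sum of $x^ky^l$ over all faces, where $k$ and $l$ are the numbers of
positive and of negative vertices of the face.

We need one basic property of the complex \cite[Theorem~3.7]{FR}. Its
original proof uses the classification, so we give a direct one in the
Appendix.

\begin{lemma}\label{lem:link}
The link of the vertex $-\al_i$ in $\Delta^m(\Phi)$ is
$\Delta^m(\Phi^{(i)})$.
\end{lemma}

\begin{thmFM}
For every finite root system $\Phi$ of rank $n$ and every $m\ge1$,
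\begin{equation}\label{eq:FM}
F^m_\Phi(x,y)=y^n\,M^m_\Phi\Big(\frac{1+y}{y-x},\frac{y-x}{y}\Big).
\end{equation}
\end{thmFM}

(For $m=0$, both sides are $(1+y)^n$.)

\begin{proof}
Write $F_\Phi$ for the left-hand side and $G_\Phi$ for the right-hand side.
By \eqref{eq:M} and homogeneity,
\[
G_\Phi(x,y)=\co c\,Z(1+y)\,Z(y)^m\,Z(y-x)^{-m},\qquad
G_\Phi(x,x)=\co c\,Z(1+x)\,Z(x)^m .
\]
We claim that both $H=F$ and $H=G$ satisfy
\begin{align}
\frac{\partial}{\partial y}H_\Phi(x,y)&=\sum_{i=1}^nH_{\Phi^{(i)}}(x,y),
\label{eq:R1}\\
\frac{d}{dx}H_\Phi(x,x)&=\sum_{i=1}^nH_{\Phi^{(i)}}(x,x)
+m\sum_{\al\in\Phi^+}H_{\Phi^{(\iota(\al))}}(x,x).\label{eq:R2}
\end{align}

For $H=G$, these are the cases $e=1$ and $e=m+1$ of
Proposition~\ref{prop:D}, in view of Lemma~\ref{lem:cox}(3).

For $H=F$, the left-hand side of \eqref{eq:R1} enumerates the faces in the
links of all negative vertices, so \eqref{eq:R1} is Lemma~\ref{lem:link}.
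The left-hand side of \eqref{eq:R2} enumerates, by size, the faces in the
links of all vertices. A power of the automorphism $R_m$ carries $\al^k$ to
$-\al_{\iota(\al)}$, so \eqref{eq:R2} follows from Lemma~\ref{lem:link} as
well.

We finish by induction on $n$, both sides of \eqref{eq:FM} being $1$ for
$n=0$. By \eqref{eq:R1}, the polynomial $F_\Phi-G_\Phi$ does not depend on
$y$. By \eqref{eq:R2}, it is then constant. It vanishes at $x=y=0$, where
$F_\Phi=1$ and $G_\Phi=\co cZ(1)=1$.
\end{proof}

\section{The $M$-triangles of types $E_7$ and $E_8$}

Theorem~FM converts the $F$-triangles listed in \cite{KrF} into
$M$-triangles. We show here that Proposition~\ref{prop:D} also gives the
latter directly, and in a compact form.

Define central elements $L_k$ by
$\log Z(a)=\sum_{k=1}^n(-1)^{k-1}L_k\,a^k/k$. In particular, $L_1$ is the
sum of all reflections. For a partition $\la=(\la_1,\dots,\la_d)$ of $n$
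with $r_k$ parts equal to $k$, put
\[
K_\Phi(\la)=\co c\,L_{\la_1}\cdots L_{\la_d},\qquad
z_\la=\prod_kk^{r_k}r_k!\,.
\]
With $X$ as in Proposition~\ref{prop:D} and
$q_k=\frac{(-1)^{k-1}}k\sum_je_ja_j^k$, we have
$X=\exp\big(\sum_kq_kL_k\big)$, so that
\begin{equation}\label{eq:K}
\co cX=\sum_{\la\vdash n}K_\Phi(\la)\prod_k\frac{q_k^{r_k}}{r_k!}.
\end{equation}
If $X=Z(a_1)\cdots Z(a_n)$, then $q_1,\dots,q_n$ are algebraically
independent. We may therefore compare their coefficients.

\begin{theorem}\label{thm:E}
For every finite root system $\Phi$ of rank $n$,
\begin{equation}\label{eq:E}
M^m_\Phi(x,y)=\sum_{\la\vdash n}(-1)^{n-d}\,\frac{K_\Phi(\la)}{z_\la}
\prod_{j=1}^d\Big((xy)^{\la_j}+m\big(1-y^{\la_j}\big)\Big),
\end{equation}
where $d$ is the number of parts of $\la$. In type $E_7$, the numbers
$K_\Phi(\la)$ are
{\small
\[
\begin{array}{lr|lr|lr|lr}
7&16&51^2&702&41^3&4374&2^21^3&21870\\
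61&108&421&540&321^2&3402&21^5&157464\\
52&84&3^21&486&2^31&2916&1^7&1062882\\
43&72&32^2&432&31^4&26244&&
\end{array}
\]}%
and in type $E_8$ they are
{\small
\[
\begin{array}{lr|lr|lr|lr}
8&44&521&1875&3^21^2&12150&31^5&759375\\
71&330&431&1665&32^21&10575&2^21^4&641250\\
62&260&42^2&1490&2^4&9350&21^6&5062500\\
53&225&3^22&1350&41^4&114750&1^8&37968750\\
4^2&218&51^3&16875&321^3&91125&&\\
61^2&2400&421^2&13200&2^31^2&78000&&
\end{array}
\]}%
\end{theorem}

\begin{proof}
Formula \eqref{eq:E} is the combination of \eqref{eq:M} and \eqref{eq:K}.
The tables are obtained in three steps.

\emph{The recurrence.} Let $\Phi$ be irreducible, and let $h$ be the order
of $c$, so that $|\Phi|=nh$ \cite[Sec.~3.18]{Hum}. Every $c$-orbit of roots
has sum zero, so it contains a positive root, and hence some $\be_i$. The
$nh$ roots $c^k\be_i$, $0\le k<h$, therefore exhaust $\Phi$ without
repetition. This gives
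\[
\frac{\partial}{\partial q_1}\co cX=\sum_{\al\in\Phi^+}\co{t_\al c}X
=\frac h2\sum_{i=1}^n\co{c_i}X,
\]
which is Reading's recursion \cite[Theorem~1.1]{ReC}. The operator in
\eqref{eq:D} sends $q_1$ to $e$, and $q_{k+1}$ to $-kq_k$. Thus \eqref{eq:D}
becomes
\[
\sum_{k\ge1}kq_k\frac{\partial}{\partial q_{k+1}}\co cX
=\Big(\frac h2-1\Big)\sum_{i=1}^n\co{c_i}X .
\]
For $\la\vdash n-1$, put $S(\la)=\sum_iK_{\Phi^{(i)}}(\la)$, and let
$\la^{+j}$ be $\la$ with its $j$-th part raised by one. Comparison of
coefficients in the last two equations yields
\begin{equation}\label{eq:rec}
K_\Phi(\la,1)=\frac h2\,S(\la),\qquad
\sum_j\la_jK_\Phi(\la^{+j})=\Big(\frac h2-1\Big)S(\la).
\end{equation}
These relations determine $K_\Phi$, by induction on the number of parts and
then on the smallest part. Namely, a partition containing a part $1$ is
handled by
\[
K_\Phi(\la,1)=\frac h{h-2}\sum_j\la_jK_\Phi(\la^{+j}).
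\]
For any other partition, we lower its smallest part by one, call the result
$\la$, and use the second relation in \eqref{eq:rec}. Only these few
$S(\la)$ have to be computed.

\emph{The subsystems.} For a direct sum of root systems, the elements $Z(a)$
multiply, so the $L_k$ add. Hence $K_{\Phi*\Psi}(\la)$ is the sum of
$K_\Phi(\la')K_\Psi(\la'')$ over all ways of splitting the parts of $\la$,
regarded as distinguishable, into $\la'\vdash\rk\Phi$ and
$\la''\vdash\rk\Psi$.

For types $A_n$ and $D_n$ we quote the chain counts of \cite{Ede} and
\cite{AR}. The number of minimal factorisations of $c$ into factors of
lengths $l_1,\dots,l_k$ is, respectively,
\[
\frac1{n+1}\prod_j\binom{n+1}{l_j}\qquad\text{and}\qquad
2\prod_j\binom{n-1}{l_j}
+\sum_i\binom{n-2}{l_i-2}\prod_{j\ne i}\binom{n-1}{l_j}.
\]
With $Q=\prod_j(1+a_jz)=\exp\big(\sum_kq_kz^k\big)$, this says that
$\co c\prod_jZ(a_j)$ is the coefficient of $z^n$ in $Q^{n+1}/(n+1)$,
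respectively in $Q^{n-1}\big(2-\sum_{k\ge2}kq_kz^k\big)$. By \eqref{eq:K},
\[
K_{A_n}(\la)=(n+1)^{d-1},\qquad K_{D_n}(\la)=(n-1)^{d-1}(n-2+r_1).
\]

\emph{The computation.} In each sum below, the terms follow the order in
which the subsystems $\Phi^{(i)}$ are listed, and final zero terms are
omitted.

For $E_6$ we have $h=12$, and the subsystems are $D_5$ (twice), $A_5$,
$A_1*A_4$ (twice), $A_1*A_2^2$. Thus
\begin{align*}
S(5)&=6+1=7,& S(41)&=32+6+2=40,\\
S(32)&=24+6=30,& S(2^21)&=128+36+10+2=176 .
\end{align*}
By \eqref{eq:rec}, the values of $K_{E_6}$ at $6,\,51,\,42,\,3^2,\,321,\,2^3$
are $7,\,42,\,32,\,27,\,180,\,160$.

For $E_7$ we have $h=18$, and the subsystems are $E_6$, $D_6$, $A_6$,
$A_1*D_5$, $A_1*A_5$, $A_2*A_4$, $A_1*A_2*A_3$. Thus
\begin{align*}
S(6)&=7+4+1=12,\\
S(51)&=42+25+7+3+1=78,\\
S(42)&=32+20+7+0+0+1=60,\\
S(321)&=180+125+49+12+6+5+1=378,
\end{align*}
and \eqref{eq:rec} produces the first table.

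For $E_8$ we have $h=30$, and the subsystems are $E_7$, $D_7$, $A_7$,
$A_1*E_6$, $A_1*A_6$, $A_2*D_5$, $A_3*A_4$, $A_1*A_2*A_4$. Thus
\begin{align*}
S(7)&=16+5+1=22,\\
S(61)&=108+36+8+7+1=160,\\
S(52)&=84+30+8+0+0+3=125,\\
S(43)&=72+30+8+0+0+0+1=111,\\
S(421)&=540+216+64+32+7+16+4+1=880,\\
S(3^21)&=486+216+64+27+7+0+10=810,\\
S(2^31)&=2916+1296+512+160+49+192+60+15=5200,
\end{align*}
and \eqref{eq:rec} produces the second table.
\end{proof}

\begin{remark}
The expanded formulae (6.9) and (7.24) of \cite{KrM} are for the dual
triangle $(xy)^nM^m_\Phi(1/x,1/y)$. It is obtained from \eqref{eq:E} by
replacing the $j$-th factor of the product with
$1+mx^{\la_j}(y^{\la_j}-1)$.

We do not recover the individual decomposition numbers $N_\Phi$ of
\cite{KrM}, which are finer than the $M$-triangle requires. They do provide
an independent check. The coefficient of $w\le c$ in $L_k$ is
$K_{\Phi_w}(k)$ if $\ell(w)=k$, and this vanishes for reducible $\Phi_w$. So
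each $K_\Phi(\la)$ is a linear combination of decomposition numbers. For
instance,
\[
K_{E_8}(4^2)=N_{E_8}(A_4,A_4)+4N_{E_8}(D_4,A_4)+4N_{E_8}(D_4,D_4)
=138+60+20=218 .
\]
All table entries with at least two parts agree in this way with \cite{KrM}.
\end{remark}

\section{Reciprocity}

By \eqref{eq:M}, the $M$-triangle is a polynomial in $m$. The following
relation was observed in \cite[Theorem~8]{KrM}, where an intrinsic
explanation is asked for. It reflects the fact that negating $m$
interchanges the roles of $Z(1)$ and $Z(y)$ in \eqref{eq:M}. (Related
reciprocities for chains are studied in \cite{DJ1}.)

\begin{theorem}
For every finite root system $\Phi$ of rank $n$, we have
$y^nM^{-m}_\Phi(xy,1/y)=M^m_\Phi(x,y)$.
\end{theorem}

\begin{proof}
By \eqref{eq:M} and homogeneity, the left-hand side is
\[
y^n\co c\,Z(x)Z(1)^{-m}Z(1/y)^m=\co c\,Z(xy)Z(y)^{-m}Z(1)^m=M^m_\Phi(x,y).
\qedhere
\]
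\end{proof}

\section*{Appendix: The link of a negative simple root}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
By (ii), the two complexes have the same vertices, and the same compatible
pairs involving a negative root. For pairs of positive roots we give a
criterion which is the same in $\Phi$ and in $\Phi^{(i)}$. It is a variant
of the criteria in \cite{BW,Tza}.

Define a bilinear form $E$ on $V$ (the Euler form) by letting $E(\be_i,v)$
be the coefficient of $\al_i$ in $v$. Telescoping gives
\[
v-s_1\cdots s_jv=\sum_{i\le j}2(v,\al_i)\be_i .
\]
In particular, $\al_j=\be_j+\sum_{i<j}2(\al_j,\al_i)\be_i$. So
$E(\al_j,\al_i)$ equals $2(\al_j,\al_i)$, $1$ or $0$, according as $j>i$,
$j=i$ or $j<i$. Hence the form of $\Phi^{(i)}$ is the restriction of the
form of $\Phi$. Taking $j=n$ in the telescoping identity, we obtain
$E((1-c)u,v)=2(u,v)$. Since $c$ is orthogonal and $1-c$ is invertible, it
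follows that
\[
E(u,v)=-E(v,c^{-1}u)=E(c^{-1}u,c^{-1}v).
\]

We claim that distinct positive vertices $\al^k$ and $\be^l$ with $k\ge l$
are compatible if and only if
\[
E(\al,\be)=0\quad\text{when }k>l,\qquad\quad
E(\al,\be)\ge0\text{ and }E(\be,\al)\ge0\quad\text{when }k=l .
\]
We apply $R_m$ to the pair, and use induction on the number of applications
needed to make one of the two vertices negative. If $k<m$, both colours
increase by one and the condition is unchanged.

Let $k=m>l$. If $\al=\be_i$, the new pair is $-\al_i,\be^{l+1}$, and the
claim is (ii). Otherwise the new pair is $\be^{l+1},(c^{-1}\al)^1$, and
$E(\be,c^{-1}\al)=-E(\al,\be)$, so the condition is unchanged.

Let $k=l=m$. If neither root is an inversion of $c$, the condition is
unchanged because $E$ is $c$-invariant. Otherwise we may assume that
$\al=\be_i$. Then $E(\al,\be)\ge0$, while $-E(\be,\al)=E(\be_i,c^{-1}\be)$
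is the coefficient of $\al_i$ in $c^{-1}\be$. If $c^{-1}\be$ is negative,
then the condition holds, and the new pair consists of two negative simple
roots, which are compatible. If $c^{-1}\be$ is positive, then the condition
says that this coefficient is zero. By (ii), this means that the new pair
$-\al_i,(c^{-1}\be)^1$ is compatible.
\end{proof}

\end{document}
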